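# Univalent solutions of the Loewner equation by Euler's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio proved that the Loewner PDE on the unit ball of $\mathbb C^q$ has a univalent solution when the linear part of the driving term satisfies a bunching condition with constant $\ell$, and that the range is biholomorphic to $\mathbb C^q$ when $\ell<2$. We give a short proof from textbook facts. We invert the Loewner flow approximately by Euler steps that are automorphisms of $\mathbb C^q$, and obtain the solution as a telescoping limit. No abstract basin of attraction, jet interpolation theorem or theory of Runge pairs is needed.

## 1. The theorem and its history

Let $B$ be the open unit ball of $\mathbb C^q$, and let $B_r=\{|z|\le r\}$ for $0<r<1$. *Univalent* means holomorphic and injective. We assume throughout:

**(H)** The map $h:B\times[0,\infty)\to\mathbb C^q$ is holomorphic in $z$ and measurable in $t$. It satisfies $h(0,t)=0$ and $\operatorname{Re}\langle h(z,t),z\rangle\ge0$, and $A(t)=Dh(0,t)$ is locally bounded in $t$.

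Let $m(t)$ and $k(t)$ be the minimum and maximum of $\operatorname{Re}\langle A(t)u,u\rangle$ on $|u|=1$. Then $0\le m\le k\le\|A\|$. Put
$$M(t)=\int_0^t m(\tau)\,d\tau,\qquad K(t)=\int_0^t k(\tau)\,d\tau .$$

The Loewner PDE is
$$\partial_t f_t(z)=Df_t(z)\,h(z,t).\tag{L}$$
A *solution* is a family of holomorphic maps $f_t:B\to\mathbb C^q$, bounded on each $B_r\times[0,T]$, such that for each $z$ the map $t\mapsto f_t(z)$ is locally absolutely continuous and satisfies (L) for almost every $t$. Its *range* is $\bigcup_{t\ge0}f_t(B)$.

**Theorem.** *Assume* (H).

1. *Equation* (L) *has a solution $(f_t)$ consisting of univalent maps.*
2. *Every solution $(g_t)$ is Lipschitz on each $B_r\times[0,T]$ and satisfies* (L) *outside a null set of times independent of $z$. It has the form $g_t=\Lambda\circ f_t$, with $\Lambda$ holomorphic on the range of $(f_t)$.*
3. *If $M(t)\to\infty$ and*
$$\int_0^\infty k(t)\,e^{K(t)-2M(t)}\,dt<\infty,\tag{I}$$
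*then the range of every univalent solution is biholomorphic to $\mathbb C^q$.*

### Arosio's theorem is a special case

Arosio [A] assumes $h(z,t)=A(t)z+O(|z|^2)$ and

- (a) $m>0$ and $\int_0^\infty m=\infty$;
- (b) $\|A\|$ is locally bounded;
- (c) $k\le\ell m$ for some constant $\ell$.

He concludes that a locally Lipschitz univalent solution exists and that every solution is of the form $\Lambda\circ f_t$. If $\ell<2$, he also concludes that the range is biholomorphic to $\mathbb C^q$.

One of his two formulations assumes $\operatorname{Re}\langle h(z,t),z\rangle>0$ for $z\ne0$, so (H) holds. The other assumes that $-h$ is a Herglotz vector field. Then, for almost every $t$, the field $-h(\cdot,t)$ generates a semigroup of self-maps of $B$ fixing $0$, and the Schwarz lemma gives $\operatorname{Re}\langle h(z,t),z\rangle\ge0$. Thus (H) holds after setting $h=0$ on a null set of times.

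Finally, (c) with $\ell<2$ implies (I), because
$$\int_0^\infty ke^{K-2M}\,dt\le\ell\int_0^\infty M'e^{-(2-\ell)M}\,dt\le\frac{\ell}{2-\ell}.$$
So the Theorem contains both formulations in full.

### Previous proofs

Graham, Hamada, G. Kohr and M. Kohr [GHKK] treated uniformly bounded $A(t)$ under the condition $2m\ge k+\delta$ with $\delta>0$ and a commutativity assumption.

Arosio's proof forms the abstract basin of attraction of a time discretization and embeds it in $\mathbb C^q$ by a theorem of Fornæss and Stensønes [FS]. To identify the range, it uses the jet interpolation theorem of Forstnerič and Weickert, a conjugacy result from [AAM], and a theorem of Wold [W].

Arosio, Bracci and Wold [ABW] proved existence without (a) or (c), on every complete hyperbolic starlike domain. Theirs is the simplest earlier existence proof that I know. It has four stages:

1. Construct a solution with values in an abstract complex manifold [ABHK].
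2. Show that its images form Runge pairs, by the Docquier–Grauert theorem [DG].
3. Approximate the transition maps by the Andersén–Lempert theorem [AL].
4. Embed the increasing union of the images in $\mathbb C^q$.

The recent extension to other domains by Gorai and Paul [GP] also proceeds by a Runge embedding of the abstract range.

Bera and Verma [BV] proved Bedford's conjecture. By the reduction in [A], this removes the restriction $\ell<2$ from Arosio's statement about the range. That later result is neither used nor reproved here.

### What is new

The contribution is a direct existence proof. The Andersén–Lempert theorem starts from a map and builds a vector field on moving image domains. Those domains must be Runge for the field to be approximable by polynomials. In the Loewner problem, however, *the vector field is given, and it is defined on the ball*, where its Taylor series already approximates it.

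Working with $h$ itself therefore removes stages 1 and 2. Stage 3 becomes one polynomial identity and the error estimate for Euler's method, and stage 4 becomes a geometric series. All of this is proved in Section 3. Part 3 of the Theorem follows from one estimate in Section 4, with no results on basins of attraction.

The individual devices are classical. Splitting a polynomial field into shears and overshears and composing their flows is due to Andersén [An] and Andersén–Lempert [AL]; see also Forstnerič–Rosay [FR]. The telescoping limit is a Mittag-Leffler argument, as in [DE] and [ABW]. Section 2 reproves standard facts (compare [Pf], [Gu], [ABHK]). Section 4 uses the usual linear normalization of [Pf] and [GHKK].

We use only basic results: the Cauchy estimates, Montel's theorem, the Carathéodory inequalities in the disc, elementary ODE theory, Brouwer's fixed point theorem, and Hurwitz's theorem. The last says that a locally uniform limit of univalent maps $B\to\mathbb C^q$ is univalent if its derivative is invertible at one point.

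## 2. The flow and the functional equation

For $|u|=1$, the function $p(\zeta)=\langle h(\zeta u,t),u\rangle/\zeta$ is holomorphic in the unit disc. It has $\operatorname{Re}p\ge0$ and $p(0)=\langle A(t)u,u\rangle$. The Carathéodory inequalities state that
$$\operatorname{Re}p(\zeta)\ge\frac{1-|\zeta|}{1+|\zeta|}\operatorname{Re}p(0),\qquad |p(\zeta)-p(0)|\le\frac{2|\zeta|}{1-|\zeta|}\operatorname{Re}p(0).$$
Writing $R(z)=h(z,t)-A(t)z$, we obtain
$$\operatorname{Re}\langle h(z,t),z\rangle\ge m(t)|z|^2\frac{1-|z|}{1+|z|},\qquad |\langle R(z),z\rangle|\le\frac{2k(t)|z|^3}{1-|z|}.\tag{1}$$
Let $v$ be any vector with $|v|=|z|(1-|z|)$. The mean value property gives
$$\langle R(z),v\rangle=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}\,\langle R(z+e^{i\theta}v),\,z+e^{i\theta}v\rangle\,d\theta .$$
Here $|z+e^{i\theta}v|\le2|z|$ and $1-|z+e^{i\theta}v|\ge(1-|z|)^2$. Hence (1) yields
$$|h(z,t)-A(t)z|\le\frac{16\,k(t)\,|z|^2}{(1-|z|)^3}.\tag{2}$$

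In particular $h$ is bounded on each $B_r\times[0,T]$. By the Cauchy estimates it is also uniformly Lipschitz in $z$ there. By (H), $|z|$ does not increase along solutions of $\dot z=-h(z,t)$. This ODE therefore has a flow $\varphi_{s,t}:B\to B$, defined for all $0\le s\le t$. The maps $\varphi_{s,t}$ are holomorphic, are injective by uniqueness for the ODE, and satisfy
$$\varphi_{s,s}=\mathrm{id},\qquad \varphi_{t,u}\circ\varphi_{s,t}=\varphi_{s,u},\qquad|\varphi_{s,t}(z)|\le|z|.$$

Put $H_{s,t}(z)=\int_s^th(z,\tau)\,d\tau$. A trajectory moves by $O(t-s)$ during $[s,t]$, so the ODE gives
$$z-\varphi_{s,t}(z)=H_{s,t}(z)+O((t-s)^2)=H_{s,t}(\varphi_{s,t}(z))+O((t-s)^2),\tag{3}$$
uniformly for $z\in B_r$ and $0\le s\le t\le T$.

**Lemma 1.** *A family of holomorphic maps $g_t:B\to\mathbb C^q$ is a solution if and only if*
$$g_s=g_t\circ\varphi_{s,t}\qquad(0\le s\le t).\tag{4}$$
*In that case it is Lipschitz on each $B_r\times[0,T]$, and* (L) *holds outside a null set independent of $z$.*

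*Proof.* All estimates are on sets $B_r\times[0,T]$. Under either condition $g_t(z)$ is bounded; in the case of (4), because $g_t(B_r)\subset g_T(B_r)$. Hence $Dg_t(z)$ is bounded. It follows that $g_t(z)$ is Lipschitz in $t$, by (L) in one case and by (3) and (4) in the other.

By the Cauchy estimates, $Dg_t(z)$ is then Lipschitz in $(z,t)$. Taylor's formula and (3) give
$$g_t(\varphi_{s,t}(z))-g_s(z)=\Big[g_t(z)-g_s(z)-\int_s^tDg_\tau(z)h(z,\tau)\,d\tau\Big]+O((t-s)^2).$$
A function on an interval whose increments are uniformly $O((t-s)^2)$ is constant. If (4) holds, the left side vanishes. So $g_t(z)-\int_0^tDg_\tau(z)h(z,\tau)\,d\tau$ is constant in $t$, which is (L). If (L) holds, the bracket vanishes. Taking $z=\varphi_{a,s}(w)$ shows that $g_t(\varphi_{a,t}(w))$ is constant for $t\ge a$, which is (4).

Finally, outside one null set of times, (L) holds on a countable dense set of points $z$. It then holds for all $z$, because the difference quotients in $t$ are locally equicontinuous in $z$. ∎

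**Proof of part 2, given part 1.** Let $(f_t)$ be a univalent solution and $(g_t)$ any solution. By (4), the open sets $f_t(B)$ increase with $t$, and the maps $g_t\circ f_t^{-1}$ extend one another. Together they define $\Lambda$. The other assertions are in Lemma 1. ∎

If the $g_t$ are univalent, then $\Lambda$ is injective. Hence **all univalent solutions have biholomorphic ranges**.

## 3. Existence

In this section $q\ge2$. The case $q=1$ is covered in Section 4. We first show that an Euler step $z\mapsto z+\delta p(z)$ agrees with an automorphism to first order in $\delta$.

**Lemma 2.** *For every polynomial map $p:\mathbb C^q\to\mathbb C^q$ with $p(0)=0$ there are automorphisms $E_\delta$ of $\mathbb C^q$, with $E_\delta(z)$ entire in $(\delta,z)$, such that*
$$E_\delta(z)=z+\delta p(z)+O(\delta^2).$$

*Proof.* The polynomial maps admitting such a family form a complex vector space $V$, since we can compose families and rescale $\delta$.

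Let $n\ge1$, let $\lambda$ be a linear form, and let $S$ be a matrix with $\lambda\circ S=0$. The map
$$E_\delta(z)=\exp\big(\delta\lambda(z)^{n-1}S\big)\,z$$
preserves $\lambda$, so it has inverse $E_{-\delta}$. Thus $\lambda(z)^{n-1}Sz$ belongs to $V$.

Take any basis $e_1,\dots,e_q$, and call the first two coordinates $x$ and $y$. Using $\lambda=x$ and $\lambda=x+ay$, we see that $V$ contains
$$x^ne_i\quad(i\ge2),\qquad x^{n-1}y\,e_2,\qquad (x+ay)^n(ae_1-e_2)\quad(a\in\mathbb C).$$
The last expression is a polynomial in $a$ with values in $V$, so its coefficients lie in $V$. The coefficient of $a$ is $x^ne_1-nx^{n-1}y\,e_2$. Hence $x^ne_1\in V$ as well.

So $x^nv\in V$ for every linear form $x$ and every vector $v$. This proves the lemma, because $n$-th powers of linear forms span the homogeneous polynomials of degree $n$. ∎

Next we run Euler's method backwards in time.

**Lemma 3.** *Given $n\ge0$, $r<1$ and $\varepsilon>0$, there is an automorphism $G$ of $\mathbb C^q$ with*
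$$|G\circ\varphi_{n,n+1}-\mathrm{id}|\le\varepsilon\quad\text{on }B_r.$$

*Proof.* We may assume $\rho=r+\varepsilon<1$. Let $c$ be a common Lipschitz constant on $B_\rho$ for the maps $h(\cdot,t)$ with $t\le n+1$. Put $\eta=\varepsilon e^{-c}/2$.

The averages $H_{s,t}/(t-s)$, for $n\le s<t\le n+1$, are holomorphic, vanish at $0$, and are locally uniformly bounded on $B$. By Montel's theorem they have a finite $\eta/2$-net in the supremum norm on $B_\rho$. Replace the members of this net by Taylor polynomials. This gives a *finite* set $P$ of polynomial maps vanishing at $0$, such that every average is within $\eta$ of a member of $P$ on $B_\rho$.

Let $\delta=1/N$, $t_j=n+j\delta$ and $H_j=H_{t_{j-1},t_j}$. For $z\in B_r$ put $z_j=\varphi_{n,t_j}(z)\in B_r$. By Lemma 2 and (3), there are automorphisms $G_1,\dots,G_N$, independent of $z$, with
$$|G_j(w)-w-H_j(w)|\le\eta\delta+C\delta^2\quad(w\in B_\rho),$$
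$$|z_{j-1}-z_j-H_j(z_j)|\le C\delta^2.$$
Since $P$ is finite, $C$ does not depend on $N$, $j$ or $z$. Choose $N$ with $2C\delta\le\eta$. The map $H_j$ is $c\delta$-Lipschitz on $B_\rho$, so subtracting gives
$$|G_j(w)-z_{j-1}|\le(1+c\delta)|w-z_j|+2\eta\delta\qquad(w\in B_\rho).$$

Set $w_N=z_N$ and $w_{j-1}=G_j(w_j)$. By downward induction on $j$,
$$|w_j-z_j|\le2\eta\delta\,(N-j)(1+c\delta)^{N-j}\le2\eta e^c=\varepsilon .$$
At each stage this bound places $w_j$ in $B_\rho$, which justifies the next step. The case $j=0$ proves the lemma, with $G=G_1\circ\dots\circ G_N$. ∎

**Proof of part 1 for $q\ge2$.** Let $r_n=1-2^{-n-1}$ and $F_0=\mathrm{id}$. Suppose the automorphism $F_n$ has been chosen. It is uniformly continuous on $\overline B$, so Lemma 3 gives an automorphism $F_{n+1}=F_n\circ G$ with
$$|F_{n+1}\circ\varphi_{n,n+1}-F_n|\le2^{-n-3}\quad\text{on }B_{r_n}.$$
For $n\ge s$ the map $\varphi_{s,n}$ sends $B_{r_n}$ into itself. Therefore
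$$|F_{n+1}\circ\varphi_{s,n+1}-F_n\circ\varphi_{s,n}|\le2^{-n-3}\quad\text{on }B_{r_n}.$$
Hence
$$f_s=\lim_{n\to\infty}F_n\circ\varphi_{s,n}$$
exists locally uniformly on $B$. It satisfies $f_s=f_t\circ\varphi_{s,t}$, so it is a solution by Lemma 1.

Summing the errors gives $|f_0-\mathrm{id}|\le1/4$ on $B_{1/2}$. By the Cauchy estimate, $\|Df_0(0)-\mathrm{id}\|\le1/2$, so $Df_0(0)$ is invertible. Since $Df_0(0)=Df_s(0)\,D\varphi_{0,s}(0)$, every $Df_s(0)$ is invertible. By Hurwitz's theorem, every $f_s$ is univalent. ∎

## 4. The range

Now let $q\ge1$ and assume (I). In this case linear maps can play the role of the $F_n$.

Let $L_t$ solve $\dot L_t=-A(t)L_t$ with $L_0=\mathrm{id}$. For $v\ne0$, the derivative of $\log|L_tv|$ lies between $-k(t)$ and $-m(t)$ almost everywhere. Thus
$$\|L_t\|\le e^{-M(t)},\qquad\|L_t^{-1}\|\le e^{K(t)}.\tag{5}$$
For $z\neq0$ put $u(t)=|\varphi_{s,t}(z)|>0$. The first inequality in (1) gives, almost everywhere,
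$$\frac d{dt}\log\frac{u}{(1-u)^2}=\frac{1+u}{u(1-u)}\,\dot u\le-m(t).$$
Therefore
$$|\varphi_{s,t}(z)|\le e^{M(s)-M(t)}\frac{|z|}{(1-|z|)^2}.\tag{6}$$
Combining (2), (5) and (6), we get for almost every $t\ge s$
$$\Big|\frac d{dt}L_t^{-1}\varphi_{s,t}(z)\Big|=\Big|L_t^{-1}\big(A(t)\varphi_{s,t}(z)-h(\varphi_{s,t}(z),t)\big)\Big|\le\frac{16\,e^{2M(s)}|z|^2}{(1-|z|)^7}\,k(t)e^{K(t)-2M(t)}.$$
By (I), the limit $f_s=\lim_{t\to\infty}L_t^{-1}\varphi_{s,t}$ exists locally uniformly on $B$, and
$$|f_s(z)-L_s^{-1}z|\le\frac{16\,e^{2M(s)}|z|^2}{(1-|z|)^7}\,J(s),\qquad J(s)=\int_s^\infty ke^{K-2M}\,dt.\tag{7}$$
In particular $Df_s(0)=L_s^{-1}$, so $f_s$ is univalent by Hurwitz's theorem. The family satisfies (4), so it is a univalent solution.

**Proof of part 1 for $q=1$.** Here $k=m$, so the integral in (I) equals $\int_0^\infty M'e^{-M}\,dt\le1$. The construction above applies. ∎

**Proof of part 3.** All univalent solutions have biholomorphic ranges. So it suffices to show that the solution just constructed has range $\mathbb C^q$.

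Fix $a\in\mathbb C^q$ and put $b=|a|+1$. Since $M(s)\to\infty$ and $J(s)\to0$, we can choose $s$ with
$$b\,e^{-M(s)}\le\tfrac12,\qquad 2^{11}b^2J(s)\le1.$$
If $|w-a|\le1$, then $|L_sw|\le be^{-M(s)}\le1/2$ by (5). Hence (7) gives
$$|f_s(L_sw)-w|\le2^{11}b^2J(s)\le1.$$
The continuous map $w\mapsto a+w-f_s(L_sw)$ therefore sends the closed ball $\{|w-a|\le1\}$ into itself. By Brouwer's theorem it has a fixed point $w$, and then $a=f_s(L_sw)\in f_s(B)$. ∎

This completes the proof of the Theorem.
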